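# Which M-Steps Can Be Used in the Baum–Welch Algorithm? Convergence and Failure of Two-Stage Estimation in Copula Hidden Markov Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Hidden Markov models (HMMs) with multivariate observations are often fitted by an EM algorithm whose M-step is replaced by a cheaper consistent estimator, such as the two-stage estimator of a copula model. We determine when this is legitimate. If the cheaper estimator is efficient, the algorithm behaves locally like the Baum–Welch algorithm. If it is not, then under a completeness condition there is an open set of correctly specified HMMs on which the algorithm is repelled from the true parameter, however long the series. With normal margins, two-stage estimation fails in this way for every regular one-parameter copula family that is not Gaussian. We also prove local convergence whenever the efficiency of the estimator exceeds the fraction of missing information, and we show that one scoring correction per iteration restores both convergence and efficiency.

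## 1 Introduction

The EM algorithm (Baum et al., 1970; Dempster et al., 1977) reduces estimation with hidden states to a sequence of complete-data likelihood problems. For multivariate observations even these can be hard, and it is natural to substitute whichever estimator one would use if the states were known. In a copula model this is usually the method of *inference functions for margins* (IFM) of Joe and Xu (1996), which fits the margins first and the copula second. Zimmerman, Craiu and Leos-Barajas (2022) make this substitution in a copula HMM and call the result the *EIFM algorithm*.

The same idea underlies the projection–solution method of Heyde and Morton (1996), the mixture algorithms of Rosen et al. (2000) and Arcidiacono and Jones (2003), the *expectation–solution* (ES) algorithm of Elashoff and Ryan (2004), and the stepwise EM algorithm for vine copulas of Stöber and Czado (2014). Iterative conditional estimation (Pieczynski, 2008) is a close relative. We use the name ES for any algorithm that combines the usual E-step with an unbiased estimating equation.

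These algorithms give up the ascent property of EM, and Stöber and Czado point out that the classical convergence theory is lost with it. Following Elashoff and Ryan, Zimmerman et al. obtain local convergence under the hypothesis that a certain iteration matrix has spectral radius below one. They leave open whether this hypothesis holds. For the Baum–Welch algorithm the corresponding radius is the fraction of missing information, which never exceeds one. One might hope that a consistent M-step inherits this property and pays only in variance.

Our main result, Theorem 4.3, shows that this hope is false for *every* inefficient M-step. Given any regular complete family of state-dependent distributions and any inefficient estimating equation for it, we construct an open set of HMMs within that family on which the ES algorithm moves away from the truth. Damping does not help. Efficiency is thus necessary and sufficient for an M-step to be safe in all HMMs. The result covers the family used in the simulations of Zimmerman et al. We also show that two states are enough to defeat the EIFM algorithm when the dependence is strong.

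There are two positive results. First, the spectral radius is at most $\sqrt{m/e}$, where $m$ is the fraction of missing information and $e$ is the efficiency of the complete-data estimator. Convergence therefore holds when $m<e$, a condition in the spirit of the information dominance conditions of Pastorello et al. (2003) and Song et al. (2005). Second, adding one scoring step to each iteration gives local convergence to an efficient estimator whenever $m<1$.

Section 2 sets out the model and illustrates the threshold $m<e$. Section 3 describes the algorithms and Section 4 states the general theorems. Section 5 applies them to copulas, and Section 6 discusses their scope. Regularity conditions and proofs are in the Appendix.

## 2 A Copula-Based HMM

### 2.1 The General Model

Let $(X_t)$ be a stationary Markov chain on $\{1,\dots,K\}$ with strictly positive transition matrix $\Gamma=[\gamma_{ij}]$ and stationary distribution $\varpi$. Given the chain, the observations $Y_t$ are independent with densities $h(\cdot\,;\eta_{X_t})$. Here $\{h(\cdot\,;\eta):\eta\in\Theta\}$ is a family of positive densities with respect to a $\sigma$-finite measure, and $\Theta\subset\mathbb R^p$ is open. In a copula HMM, $\eta=(\lambda_1,\dots,\lambda_d,\theta)$ and

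$$h(y;\eta)=c\big(F_1(y_1;\lambda_1),\dots,F_d(y_d;\lambda_d)\mid\theta\big)\prod_{j=1}^d f_j(y_j;\lambda_j).$$

The vector $\vartheta$ collects the free entries of $\Gamma$ and $\eta_1,\dots,\eta_K$. Its true value is $\vartheta^*$.

Let $s=\partial_\eta\log h$ be the score and let $\psi(y;\eta)\in\mathbb R^p$ be an unbiased estimating function. For IFM,

$$\psi=(\partial_{\lambda_1}\log f_1,\dots,\partial_{\lambda_d}\log f_d,\ \partial_\theta\log c).$$

Write $\mathcal I=\mathbb E_\eta[ss^\top]$ and $H=\mathbb E_\eta[\psi s^\top]$. With iid data, the estimator defined by $\psi$ has asymptotic covariance $V=\operatorname{Var}_\eta(H^{-1}\psi)\succeq\mathcal I^{-1}$. Its *efficiency* is

$$e(\eta)=\min_{a\neq0}\frac{a^\top\mathcal I^{-1}a}{a^\top Va}\in(0,1].$$

We call $\psi$ *efficient* at $\eta$ if $e(\eta)=1$, which is equivalent to $H^{-1}\psi=\mathcal I^{-1}s$ almost everywhere. For a given HMM we put $e=\min_k e(\eta_k^*)$.

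The complete-data score at time $t$ is

$$S_t(\vartheta)=\partial_\vartheta\log\{\gamma_{X_{t-1},X_t}\,h(Y_t;\eta_{X_t})\},$$

with the transition factor omitted at the start of the sample. Let $\Psi_t(\vartheta)$ be the same vector with $s$ replaced by $\psi$. At $\vartheta^*$, both sequences are martingale differences, and the matrices $\mathbf I=\mathbb E[S_tS_t^\top]$ and $\mathbf H=\mathbb E[\Psi_tS_t^\top]$ are block diagonal. For functions $f_t,g_t$ of $(X_{t-1},X_t,Y_t)$, define

$$\mathfrak m(f,g)=\lim_{T\to\infty}\frac1T\,\mathbb E\operatorname{Cov}\Big(\sum_{t=1}^Tf_t,\ \sum_{t=1}^Tg_t\ \Big|\ Y_{1:T}\Big).\tag{1}$$

Writing $\rho$ for the spectral radius, the largest *fraction of missing information* is

$$m=\rho\big(\mathbf I^{-1}\mathfrak m(S,S)\big)\in[0,1].$$

The observed-data Fisher information is $\mathbf I-\mathfrak m(S,S)$, so it is nonsingular exactly when $m<1$.

### 2.2 Inefficiency and Missing Data: an Illustration

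The roles of $m$ and $e$ can be seen without any Markov structure. Fix $m,e\in(0,1)$. Let the complete data be independent variables $Z_1\sim\mathcal N(\eta,1)$ and $Z_2\sim\mathcal N(0,1)$. The estimator $Z_1+\sqrt{1/e-1}\,Z_2$ is unbiased and has efficiency $e$. Suppose that we observe only $Y=\sqrt{1-m}\,Z_1-\sqrt m\,Z_2$, so that the fraction of missing information is $m$.

The ES algorithm replaces $\eta$ by the conditional expectation of the estimator given $Y$, computed under $\eta$. This is an affine map with slope

$$m+\sqrt{m(1-m)(1-e)/e},$$

which is below one if and only if $m<e$. Hence no condition on $(m,e)$ weaker than $m<e$ can guarantee convergence in all incomplete-data problems.

In this example we were free to hide a chosen linear combination of the data. In an HMM only the state labels are hidden, and every state must have a distribution from the given family. The main theorem shows that these restrictions offer no protection.

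## 3 Parameter Estimation

### 3.1 The ES and EIFM Algorithms

Given the current value $\vartheta$, the ES algorithm performs two steps.

**Step 1 (E-step).** Use the forward–backward recursions to compute $\hat u_{k,t}=\mathbb P_\vartheta(X_t=k\mid Y_{1:T})$ and $\hat v_{j,k,t}=\mathbb P_\vartheta(X_{t-1}=j,X_t=k\mid Y_{1:T})$.

**Step 2 (S-step).** Set $\gamma'_{jk}\propto\sum_t\hat v_{j,k,t}$, and let $\eta_k'$ solve $\sum_t\hat u_{k,t}\,\psi(Y_t;\eta_k')=0$.

Equivalently, the next value $\vartheta'=M_T(\vartheta)$ is a zero of

$$R_T(\vartheta',\vartheta)=\frac1T\sum_{t=1}^T\mathbb E_\vartheta[\Psi_t(\vartheta')\mid Y_{1:T}].\tag{2}$$

The choice $\psi=s$ gives the Baum–Welch algorithm, and the IFM function gives the EIFM algorithm.

Near $\vartheta^*$ there is a unique nearby zero, and our positive results assume that the S-step selects it. The negative results hold whichever zero is selected. We keep the initial distribution fixed at an arbitrary value, since it cannot be estimated consistently from one trajectory. The remark after Proposition 4.1 covers the version that updates it.

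### 3.2 A Corrected Algorithm

The *corrected* algorithm adds one more step to each iteration.

**Step 3 (correction).** With $s_{k,t}=s(Y_t;\eta'_k)$, replace $\eta_k'$ by

$$\eta'_k+\Big(\sum_t\hat u_{k,t}\,s_{k,t}s_{k,t}^\top\Big)^{-1}\sum_t\hat u_{k,t}\,s_{k,t}.$$

This is Le Cam's one-step device applied to the weighted sample; see Lange (1995) for a related use within EM. It requires first derivatives of the copula density and one $p\times p$ linear system per state. The only optimization problems remain those of IFM.

## 4 Theoretical Results

Assumption 1 of Appendix A.1, a smoothness and moment condition, is in force throughout.

### 4.1 Analysis of the Algorithm

The local behaviour of the algorithm is governed by

$$J=\mathbf H^{-1}\,\mathfrak m(\Psi,S),$$

evaluated at $\vartheta^*$. This is the usual extension to estimating equations of the rate matrix of Dempster et al. (1977); compare Robins and Wang (2000).

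**Proposition 4.1.** *The matrix $J$ is continuous in $\vartheta^*$. There is a neighbourhood $U$ of $\vartheta^*$, not depending on $T$, for which the following statements hold with probability tending to one.*

*(a) If $\rho(J)<1$, the iterates converge geometrically from every starting value in $U$ to the unique fixed point $\hat\vartheta_T\in U$. This estimator is consistent.*

*(b) If $\rho(J)>1$, the iterates leave $U$ for Lebesgue-almost every starting value in $U$.*

*Remark.* Suppose the initial distribution is changed at every iteration, by any rule. In case (a), the iterates then come within $O_P(1/T)$ of $\hat\vartheta_T$. In case (b), the starting values whose iterates stay in $U$ lie in a set of measure $O_P(1/T)$.

The threshold found in Section 2.2 is sufficient in every HMM.

**Theorem 4.2.** *We have $\rho(J)\le\sqrt{m/e}$. In particular, the ES algorithm converges locally whenever $m<e$.*

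The next theorem is our main result. Its extra hypothesis, Assumption 2, is a weak form of completeness. It holds for every family on $\mathbb R^d$ that is closed under shifts and rescaling, and hence for any copula with location–scale margins. It also holds for full exponential families with a one-to-one sufficient statistic.

**Theorem 4.3.** *Under Assumptions 1 and 2, the following dichotomy holds.*

*(a) If $\psi$ is efficient at every $\eta$, then in every HMM the matrix $J$ is that of the Baum–Welch algorithm, and $\rho(J)=m\le1$.*

*(b) If $\psi$ is inefficient at some $\eta$, then there are an integer $K$ and a nonempty open set of $K$-state HMMs on which $J$ has an eigenvalue with real part greater than one.*

*Suppose also that every nonempty open subset of $\Theta$ indexes densities with an infinite-dimensional span. Then the set in (b) can be chosen so that $m<1$ throughout it. On this set the Baum–Welch algorithm converges locally and the ES algorithm does not.*

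The span condition holds whenever the family has a location parameter, because distinct translates of a density are linearly independent. Damping replaces $J$ by $(1-\alpha)\mathrm{Id}+\alpha J$ with $\alpha\in(0,1]$, and this matrix still has an eigenvalue with real part greater than one.

The proof has three parts. We first find a two-component mixture, with one component known, in which the mixing weight and $\eta$ feed back on each other with the wrong sign. We then embed this mixture in a Markov chain as a rare episode. The second component is used constantly outside that episode, so it behaves as if it were known. Finally, we announce each episode by a long string of states that can be recognized from the observations alone.

### 4.2 Analysis of the Estimator

Jensen (2011) proves asymptotic normality for roots of equations such as (2), assuming that their derivative is nonsingular. The condition $m<e$ guarantees nonsingularity and bounds the loss of precision.

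**Proposition 4.4.** *If $m<e$, then $\sqrt T\,\mathbf I^{1/2}(\hat\vartheta_T-\vartheta^*)=Z_T+o_P(1)$, where $\mathbb EZ_T=0$ and*

$$\operatorname{Var}Z_T\preceq(\sqrt e-\sqrt m)^{-2}\,\mathrm{Id}.$$

The corrected algorithm needs no condition on $e$. Let $\ell_T$ denote the observed-data log-likelihood.

**Theorem 4.5.** *Suppose $m<1$. For every $\psi$, conclusion (a) of Proposition 4.1 holds for the corrected algorithm, whose limiting Jacobian has spectral radius $m$. Its fixed point has the expansion of the maximum likelihood estimator:*

$$\sqrt T(\hat\vartheta_T-\vartheta^*)=\{\mathbf I-\mathfrak m(S,S)\}^{-1}\,T^{-1/2}\nabla\ell_T(\vartheta^*)+o_P(1).$$

Because $U$ does not shrink with $T$, any consistent starting value will do. Spectral methods are one source of such values (Anandkumar et al., 2012; Bonhomme et al., 2016).

## 5 Applications

### 5.1 Normal Margins

**Corollary 5.1.** *For the EIFM algorithm, conclusion (b) of Theorem 4.3 holds, with $m<1$, in each of the following cases.*

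*(i) The margins are normal with unknown means and variances. The copula belongs to a one-parameter family that satisfies Assumption 1, has a positive density that is continuously differentiable in its arguments and parameter, and contains a non-Gaussian copula.*

*(ii) The two margins are normal with unknown means and known variances, and the copula is a Frank copula with unknown parameter $\theta>0$.*

Case (ii) is the family used in the simulation study of Zimmerman et al. For the bivariate Gaussian copula with normal margins, IFM coincides with maximum likelihood, so the exception in (i) is necessary.

### 5.2 Two States with Strong Dependence

The models constructed for Theorem 4.3 have many states, but failure also occurs in a very simple model. Let the first margin be $\mathcal N(\mu,1)$, let the second be exponential with rate $\lambda$, and couple them by a Frank copula. Thus $\eta=(\mu,\lambda,\theta)$.

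**Theorem 5.2.** *Let $K=2$, and let both rows of $\Gamma$ equal $(p_1,p_2)$, where $0<p_1<p_2$. For every sufficiently small $\Delta>0$ there is a constant $c_0>0$ such that, when $\eta_1=(0,1,\theta)$ and $\eta_2=(\Delta/\theta,1,\theta)$, the EIFM algorithm has*

$$\operatorname{tr}J=c_0\theta+o(\theta)\qquad\text{as }\theta\to\infty.$$

*Consequently, for every large $\theta$ there is a nonempty open set of nearby two-state HMMs on which $m<1$ and $J$ has an eigenvalue with real part greater than $c_0\theta/9$.*

The margins of the two states are almost identical here, so it is the copula that separates them. This is the situation in which modelling the dependence is most useful for decoding. However, a small change in a margin moves the posterior weights by $\theta$ times as much, and the marginal fits take no account of that sensitivity.

## 6 Discussion

Consistency of a complete-data estimator does not justify its use inside the EM algorithm. Under completeness, efficiency is the exact requirement for a guarantee that holds in all HMMs. Theorem 4.3 applies to any smooth estimating equation, including those of stepwise vine estimation, composite likelihood and robust M-estimation. In practice one can check that $m<e$, or add the correction of Section 3.2.

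Our results are local. Theorem 4.3 does not say that a typical model is unstable, and it does not identify the smallest number of states for which a given estimator fails. The threshold $m<e$ is optimal among incomplete-data problems, but we have not shown that it is optimal within a fixed HMM family. We have also not treated nonparametric margins, for which the iteration acts on an infinite-dimensional space.

## A Appendix

### A.1 Regularity Conditions

**Assumption 1.** As functions of $\eta$, $h$ is twice and $\psi$ is once continuously differentiable. Also, $\mathbb E_\eta\psi(Y;\eta)=0$ and $H(\eta)$ is nonsingular. For every compact $\Theta_0\subset\Theta$, the function

$$G=\sup_{\Theta_0}\big(|s|+|\partial_\eta s|+|\psi|+|\partial_\eta\psi|\big)$$

satisfies $\int(1+G)^3\sup_{\Theta_0}h<\infty$.

It follows that $\mathcal I$ is nonsingular, $\mathbb E_\eta\partial_\eta\psi=-H$ and $\mathbb E_\eta\partial_\eta s=-\mathcal I$. The assumption holds for IFM with a Frank copula and normal or exponential margins. In that case $\log c$ is smooth on the closed unit square, so $G$ grows polynomially, and $H$ is block triangular with nonsingular diagonal blocks.

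Let $\mathcal M(\eta)$ be the set of densities $q$ that are $L^1$ limits of finite mixtures from the family and satisfy $\int q^2/h(\cdot\,;\eta)<\infty$.

**Assumption 2.** For each $\eta$, if a linear combination $f$ of the components of $\psi(\cdot\,;\eta)$ and $s(\cdot\,;\eta)$ satisfies $\int fq=0$ for all $q\in\mathcal M(\eta)$, then $f=0$ almost everywhere.

Suppose the family is closed under the maps $y\mapsto a+\sigma y$. Convolving any density with that of $\sigma Y$ for small $\sigma$, and discretizing the convolution, shows that finite mixtures are $L^1$-dense among densities. Then $\mathcal M(\eta)$ contains $(1+g)h(\cdot\,;\eta)$ for every centred $g$ with $|g|\le1$, and Assumption 2 follows. In a full exponential family with a one-to-one sufficient statistic, the members near $\eta$ lie in $\mathcal M(\eta)$ and form a complete family.

### A.2 Proofs

#### Proof of Proposition 4.1

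Restrict $\vartheta$ and $\vartheta'$ to a compact neighbourhood of $\vartheta^*$ on which every $\gamma_{ij}\ge\gamma>0$, and put $\beta=1-\gamma$. Given any block of observations, the hidden chain is Markov in both directions of time, and its kernels have Dobrushin coefficient at most $\beta$ (Cappé et al., 2005, Chapter 4). This has two consequences:

- The conditional covariance of bounded functions of $(X_{t-1},X_t)$ and $(X_{u-1},X_u)$ is $O(\beta^{|t-u|})$.
- The conditional law of the states in an interval changes by $O(\beta^n)$ in total variation if we discard observations, or change the initial distribution, at distance more than $n$ from it.

Differentiating the posterior probabilities gives

$$\partial_\vartheta R_T(\vartheta',\vartheta)=\frac1T\sum_{t,u}\operatorname{Cov}_\vartheta\big(\Psi_t(\vartheta'),S_u(\vartheta)\mid Y_{1:T}\big).$$

Hence $R_T$ and its first derivatives are approximated by averages of functions of $O(n)$ consecutive observations. These functions are continuous in $(\vartheta',\vartheta)$ and have integrable envelopes. The error is $O(n\beta^n)\,T^{-1}\sum_t(1+G(Y_t))^2+o(1)$.

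By the uniform ergodic theorem, $R_T$ converges almost surely in $C^1$ to a limit $R$. The same approximation, with dominated convergence, shows that the limit (1) exists for $S$ and $\Psi$ and is continuous in $\vartheta^*$. At $(\vartheta^*,\vartheta^*)$ we have

$$R=0,\qquad\partial_{\vartheta'}R=-\mathbf H,\qquad\partial_\vartheta R=\mathfrak m(\Psi,S).$$

By the implicit function theorem, $M_T$ is eventually well defined on a fixed neighbourhood of $\vartheta^*$. It converges there in $C^1$ to a map $M$ with $M(\vartheta^*)=\vartheta^*$ and Jacobian $J$ at $\vartheta^*$.

For (a), choose a norm in which $\|J\|<1$. Then $M_T$ is eventually a contraction of a small fixed ball into itself. Its fixed point is consistent because $M_T(\vartheta^*)\to\vartheta^*$.

For (b), decompose vectors as $x=x_++x_-$ along the invariant subspaces of $J$ belonging to eigenvalues of modulus $>1$ and $\le1$. Choose norms and constants $a>b>1$ with $|Jx_+|\ge a|x_+|$ and $|Jx_-|\le b|x_-|$. On a small closed ball $U$, the map $M_T-J$ eventually has Lipschitz constant at most $(a-b)/3$ in the norm $\max(|x_+|,|x_-|)$.

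Consider two orbits that remain in $U$, and let $x$ be their difference. If $|x_+|>|x_-|$ at some iteration, this inequality persists and $|x_+|$ grows geometrically, which is impossible. The closed set of starting values whose orbits remain in $U$ therefore meets each slice $\{x_-=\text{const}\}$ in at most one point. By Fubini's theorem it is null.

Finally, changing the initial distribution changes $R_T$, and hence $M_T$, by $O_P(1/T)$ uniformly. In (a) the contraction absorbs this perturbation. In (b) the argument still applies when $|x_+|$ exceeds a large multiple of the perturbation, so each slice meets the set in a piece of diameter $O_P(1/T)$. This proves the remark. ∎

#### Proofs of Theorem 4.2 and Proposition 4.4

Choose a block diagonal matrix $Q$ with $Q\mathbf IQ^\top=\mathrm{Id}$, and define

$$\tilde S=QS,\qquad\tilde\Psi=Q^{-\top}\mathbf H^{-1}\Psi,\qquad\tilde J=\mathfrak m(\tilde\Psi,\tilde S)=Q^{-\top}JQ^\top.\tag{3}$$

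Then $\tilde S_t$ has orthonormal coordinates and $\mathbb E[\tilde\Psi_t\tilde S_t^\top]=\mathrm{Id}$. The two vectors agree in the transition coordinates. The matrix $\operatorname{Var}\tilde\Psi_t$ is block diagonal, and its block for state $k$ has norm $1/e(\eta_k^*)$.

The form $\mathfrak m$ is positive semidefinite, and $\mathfrak m(f,f)\le\operatorname{Var}f_t$ for martingale differences. For unit vectors $a$ and $b$, the Cauchy–Schwarz inequality gives

$$|a^\top\tilde Jb|^2\le\mathfrak m(a^\top\tilde\Psi,a^\top\tilde\Psi)\;\mathfrak m(b^\top\tilde S,b^\top\tilde S)\le m/e.$$

This proves Theorem 4.2.

For Proposition 4.4, take $Q=\mathbf I^{-1/2}$. Expanding $R_T(\hat\vartheta_T,\hat\vartheta_T)=0$ about $\vartheta^*$ gives the stated representation with

$$Z_T=(\mathrm{Id}-\tilde J)^{-1}\,T^{-1/2}\,\mathbb E\Big[\sum_t\tilde\Psi_t\Bigm|Y_{1:T}\Big].$$

This vector has mean zero and covariance at most $(1-\sqrt{m/e})^{-2}e^{-1}\mathrm{Id}$. ∎

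#### Nonsingularity of the Fisher information

The next lemma is a version of a known fact; compare Moss and Rousseau (2022). Its proof uses the three-view identity of Anandkumar et al. (2012).

**Lemma A.1.** *If $\Gamma$ is nonsingular and the densities $h_k=h(\cdot\,;\eta_k)$ are linearly independent, then $m<1$.*

*Proof.* Suppose the Fisher information vanishes in a direction $v$. Let $f$ be a bounded function of three consecutive observations. The derivative along $v$ of the expectation of $\sum_tf(Y_t,Y_{t+1},Y_{t+2})$ is the covariance of this sum with the observed-data score. That covariance is $O(\sqrt T)\,o(\sqrt T)$. Hence the stationary expectation of $f$ has derivative zero along $v$.

Choose a bounded $\mathbb R^K$-valued function $F$ such that the matrix $\mathbf O$ with columns $\int Fh_k$ is nonsingular. For bounded $g$, put $A(g)=\mathbb E[F(Y_1)g(Y_2)F(Y_3)^\top]$. Conditioning on $X_2$ gives

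$$A(g)A(1)^{-1}=W\operatorname{diag}\Big(\int gh_k\Big)W^{-1},$$

where $W$ is the nonsingular matrix with columns $\mathbb E[F(Y_1)\mid X_2=k]$. Differentiate along $v$ and conjugate by $W$. A commutator with a diagonal matrix has zero diagonal, so $\partial_v\int gh_k=0$ for all $g$ and $k$. Since $\mathcal I$ is nonsingular, the $\eta_k$ components of $v$ vanish. The identity $\mathbb E[F(Y_1)F(Y_2)^\top]=\mathbf O\operatorname{diag}(\varpi)\Gamma\mathbf O^\top$ then gives $\partial_v\Gamma=0$. Thus $v=0$. ∎

#### Proof of Theorem 4.3

If $\psi$ is efficient, then $\tilde\Psi=\tilde S$, which proves (a).

For (b), fix $\eta_0$ at which $\psi$ is inefficient. Write $h_0=h(\cdot\,;\eta_0)$, and let $\mathbb E_0$ denote expectation under $h_0$. Linear changes of $\eta$ and $\psi$ do not affect the spectrum of $J$, so we may assume that $\mathcal I=H=\mathrm{Id}$ at $\eta_0$. Then $r=\psi-s$ is nonzero and $\mathbb E_0[rs^\top]=0$.

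**Step 1: an unstable mixture.** By Assumption 2 there is a $q\in\mathcal M(\eta_0)$ with $b=\int rq\ne0$. Put $\chi=q/h_0-1$ and $\chi^\perp=\chi-\mathbb E_0[\chi s]^\top s$. For $\alpha>0$ define

$$g=b^\top s+\alpha\chi^\perp=a^\top s+\alpha\chi,\qquad\text{where } a=b-\alpha\,\mathbb E_0[\chi s].$$

Then $\mathbb E_0[gs]=b$ and $\mathbb E_0[g\psi]=(1+\alpha)b$. Fix $\alpha$ so small that

$$\mathbb E_0g^2-\mathbb E_0[gs]^\top\mathbb E_0[g\psi]=\alpha^2\,\mathbb E_0(\chi^\perp)^2-\alpha|b|^2<0.\tag{4}$$

For small $\varepsilon>0$, let

$$\bar h=(1-\alpha\varepsilon)\,h(\cdot\,;\eta_0+\varepsilon a)+\alpha\varepsilon q.$$

Let $Z$ be uniform on $\{0,1\}$. Let $Y$ have density $h_0$ when $Z=0$ and density $\bar h$ when $Z=1$. Treating $\bar h$ as known, the complete-data score and estimating function are, up to scale,

$$S^\circ=\big(1-2Z,\ (1-Z)s\big),\qquad\Psi^\circ=\big(1-2Z,\ (1-Z)\psi\big).$$

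Let $P^\circ$ denote conditional expectation given $Y$, and put $w=h_0/(h_0+\bar h)$. Then $P^\circ S^\circ=(2w-1,ws)$ and $P^\circ\Psi^\circ=(2w-1,w\psi)$. Define

$$\Lambda=\mathbb E\big[(P^\circ\Psi^\circ)(P^\circ S^\circ)^\top\big].$$

As $\varepsilon\to0$, we have $w\to1/2$ pointwise and

$$\frac{\bar h-h_0}{\varepsilon\sqrt{h_0+\bar h}}\longrightarrow g\sqrt{h_0/2}\quad\text{in }L^2.$$

Indeed, the convergence is pointwise, and $\partial_\eta\sqrt h=s\sqrt h/2$ shows that the left side is bounded by a multiple of $(1+G)\sqrt{\sup h}+q/\sqrt{h_0}$. After its first row and first column are divided by $\varepsilon$, the matrix $\Lambda$ therefore tends to

$$\frac14\begin{pmatrix}\mathbb E_0g^2&-\mathbb E_0[gs]^\top\\-\mathbb E_0[g\psi]&\mathrm{Id}\end{pmatrix}.$$

By (4), we can fix $\varepsilon$ with $\det\Lambda<0$. The entries of $\Lambda$ are continuous in $\bar h\in L^1$, because $0\le w\le1$. We may thus replace $\bar h$ by a finite mixture $\sum_{j=1}^Np_jh(\cdot\,;\eta_j)$, with all $p_j>0$, and keep $\det\Lambda<0$.

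The matrix $\mathbb E[\Psi^\circ S^{\circ\top}]$ is positive definite. Hence $\det(\Lambda+x\,\mathbb E[\Psi^\circ S^{\circ\top}])$ vanishes for some $x>0$. There is consequently a nonzero linear combination $\zeta$ of the coordinates of $S^\circ$ such that

$$\mathbb E\big[\Psi^\circ(P^\circ\zeta+x\zeta)\big]=0.\tag{5}$$

**Step 2: making $\bar h$ effectively known.** Consider a chain with states $O,A,B,C_0,C_1,D_0,\dots,D_N$. State $D_j$ has parameter $\eta_j$, and every other state has parameter $\eta_0$. The transitions are as follows.

| From | To |
|---|---|
| $O$ | $B$ with probability $\kappa$, and $A$ otherwise |
| $A$ | $C_1$ |
| $B$ | $C_0$ or $C_1$, each with probability $1/2$ |
| $C_0$ | $D_0$ |
| $C_1$ | $D_j$ with probability $p_j$, for $1\le j\le N$ |
| $D_j$ | $O$, for $0\le j\le N$ |

A *cycle* runs from just after one visit to $O$ through the next visit. For now, suppose the observer is told whether each cycle begins with $A$ or with $B$. Let $P$ denote conditional expectation given this information and the observations in the cycle.

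Take as unknown the nonzero transition probabilities and the parameters of the states $C_i$ and $D_j$. Sum the scores and estimating functions over one cycle and normalize them as in (3). Define

$$J_0(\kappa)=\mathbb E\big[\tilde\Psi\,(\tilde S-P\tilde S)^\top\big].$$

This matrix has fixed size and is bounded as $\kappa\to0$.

In a $B$-cycle, let $Z$ be the index of the $C$-state and let $Y$ be the observation from the $D$-state. The pair $(Z,Y)$ has the law considered in Step 1, and the other observations are independent of it. The variable $f=\kappa^{-1/2}1_B\,\zeta$ is a linear combination of the scores for row $B$ and for state $D_0$. Write $f=v^\top\tilde S$. Then $|v|^2=\mathbb E\zeta^2>0$ and $Pf=\kappa^{-1/2}1_BP^\circ\zeta$. Therefore

$$\{J_0(\kappa)-(1+x)\mathrm{Id}\}\,v=-\mathbb E[\tilde\Psi(Pf+xf)]=-\sqrt\kappa\;\mathbb E\big[\tilde\Psi\,(P^\circ\zeta+x\zeta)\bigm|B\big].$$

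We examine the coordinates of the right side.

- Those for row $B$ and state $D_0$ vanish by (5).
- The one for row $O$ vanishes, because the corresponding coordinate of $\tilde\Psi$ is constant on $B$-cycles and $\mathbb E\zeta=0$.
- Those for the parameters of $C_0$ and $C_1$ vanish, because $\psi$ evaluated at the $C$-observation is centred and independent of $(Z,Y)$.
- Those for row $C_1$ and states $D_1,\dots,D_N$ are $O(\sqrt\kappa)$. These states are visited with probability bounded away from zero, so the normalizing constants stay bounded.

It follows that $\det\{J_0(\kappa)-(1+x)\mathrm{Id}\}\to0$. We fix $\kappa$ so small that $J_0=J_0(\kappa)$ has an eigenvalue $\lambda_0$ with $\operatorname{Re}\lambda_0>1$.

**Step 3: an ordinary HMM.** We now remove the side information and the zero transition probabilities. Choose $\eta'$ and a set $E$ whose probabilities under $\eta_0$ and $\eta'$ differ, by $d_0>0$ say.

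Replace $A$ by a string of states $A_1\to\dots\to A_n$, and replace $B$ by $B_1\to\dots\to B_n$. The parameters along the strings form two words of length $n$ in the alphabet $\{\eta_0,\eta'\}$. We require the following property. Whenever a word overlaps a nontrivial shift of itself, or any shift of the other word, in $l\ge n/3$ positions, at least $l/4$ letters disagree. For uniformly random words, the disagreements in a given overlap are independent fair coin tosses. Hoeffding's inequality and a union bound therefore give such words for all large $n$.

Call the transitions described so far *regular*. Multiply their probabilities by $1-\delta$, and divide the remaining mass $\delta$ equally among the other entries of each row. This defines an HMM with positive $\Gamma$, all of whose parameters are now treated as unknown. A cycle is *regular* if all its transitions are. A regular cycle has length $n+3$, and its conditional law is the same as when $\delta=0$.

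We let $\delta\to0$ first and $n\to\infty$ second. The symbol $o_\delta(1)$ denotes a term that vanishes as $\delta\to0$ for fixed $n$, and the constants $C,c>0$ depend on neither. We multiply variances and $\mathfrak m$ by the mean cycle length and renormalize in (3), which does not change $\tilde J$. By the martingale property, inner products of scores and estimating functions are then those of their sums $f^{\rm c}$ over one cycle.

Choose the coordinates of $\tilde S$ from three mutually orthogonal groups, and group those of $\tilde\Psi$ accordingly.

- The *core* group consists of the scores for the parameters of the $C_i$ and $D_j$, together with the transition scores that vanish on irregular transitions. These are the scores of Step 2.
- The *marker* group consists of the scores for the parameters of $O$ and of the states in the two strings.
- The *irregular* group consists of the transition scores that, within each row, are constant on the regular transitions.

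Let $\mathcal F$ consist of the functions $a^\top\tilde S$ and $a^\top\tilde\Psi$, where $|a|\le1$ and $a$ is supported on the first two groups. The expected number of visits to each state per cycle is bounded below, so $|f_t|\le C(1+G(Y_t))$ for $f\in\mathcal F$. An irregular score $g$ of unit norm is centred within each row. By Cauchy–Schwarz, it therefore satisfies $|g_t|\le C\sqrt\delta$ on regular transitions.

Let $Y^+$ consist of the observations together with the times and identities of all visits to $O$ and to the two strings. Define $\mathfrak m^+$ as in (1), conditioning on $Y^+$. Given $Y^+$ the cycles are independent, so

$$\mathfrak m^+(f,g)=\mathbb E\big[(f^{\rm c}-P^+f^{\rm c})\,g^{\rm c}\big],$$

where $P^+$ is conditional expectation given $Y^+$. By the law of total covariance, $\mathfrak d=\mathfrak m-\mathfrak m^+$ is positive semidefinite and $\mathfrak d\preceq\mathfrak m$.

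For $f\in\mathcal F$, let $\bar f$ be the value of $P^+f^{\rm c}$ in the model with $\delta=0$. It is a function of the cycle's word and its $n+3$ observations, and $|\bar f|\le C\sum_t(1+G(Y_t))$. Set $\bar f=0$ on cycles that $Y^+$ shows to be irregular.

For fixed $n$, cycle lengths have uniformly bounded exponential moments, so $f^{\rm c}$ and $\bar f$ have bounded third moments. A cycle is regular with probability tending to one, and $P^+(f^{\rm c}1_{\rm reg})=\bar f\,P^+1_{\rm reg}$. Hence, in $L^2$ and uniformly over $\mathcal F$,

$$f^{\rm c}=f^{\rm c}1_{\rm reg}+o_\delta(1),\qquad P^+f^{\rm c}=\bar f\,1_{\rm reg}+o_\delta(1).\tag{6}$$

We next show that the side information is negligible:

$$\lim_{n\to\infty}\ \limsup_{\delta\to0}\ \sup_{f\in\mathcal F}\mathfrak d(f,f)=0.\tag{7}$$

For each word and each time $t$, form the statistic

$$\sum_{i=1}^n\pm\big\{1_E(Y_{t+i})-\text{(probability of $E$ under the $i$th letter)}\big\}.$$

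The signs are chosen so that a mismatched letter contributes $-d_0$ in expectation. *Detect* the word at time $t$ if the statistic exceeds $-d_0n/24$.

Condition on a regular hidden path over $t,\dots,t+n+3$. If the word starts at $t+1$, the statistic has mean zero. Otherwise, the positions $t+1,\dots,t+n$ meet at most two strings and at most three other states. One string then overlaps them in at least $n/3$ positions, so the mean is at most $3-d_0n/12$. By Hoeffding's inequality, the detector errs with probability at most $Ce^{-cn}$.

Let $\hat f_t$ be the sum, over the words detected at $t$, of $\bar f$ evaluated at that word and $Y_{t+1},\dots,Y_{t+n+3}$. This is a function of the observations alone. Put

$$\xi_t=\bar f\;1\{\text{a regular cycle starts at }t+1\}-\hat f_t.$$

The variable $\xi_t$ vanishes unless an irregular transition or a detection error occurs in this window. Hölder's inequality gives

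$$\epsilon_n^2:=\max_i\mathbb E[\xi_t^2\mid X_t=i]\le Cn^2(n\delta+e^{-cn})^{1/3}.$$

The long-run variance of $(\xi_t)$ is at most $Cn\epsilon_n^2$. To see this, note that each covariance at a lag below $n+3$ is at most $\epsilon_n^2$. The covariances at the remaining positive lags sum to $\mathbb E[\xi_0\,\hat g(X_{n+3})]$, where $\hat g=\sum_{j\ge0}\Gamma^jg_0$ and $g_0(i)=\mathbb E[\xi_t\mid X_t=i]-\mathbb E\xi_t$. The difference $\hat g(i)-\hat g(O)$ is the expected sum of $g_0$ along a path from $i$ until it hits $O$. Expected hitting times of $O$ are at most $Cn$, and $\hat g$ is centred, so $|\hat g|\le Cn\epsilon_n$.

Up to boundary terms,

$$\mathbb E\Big[\sum_tf_t\Bigm|Y^+\Big]-\sum_t\hat f_t=\sum_{\rm cycles}(P^+f^{\rm c}-\bar f\,1_{\rm reg})+\sum_t\xi_t.$$

The conditional variance of $\mathbb E[\sum_tf_t\mid Y^+]$ given the observations is, on average, at most the variance of the left side. The first sum on the right runs over iid cycles and has long-run variance $o_\delta(1)$ by (6). Allowing for the mean cycle length, we obtain

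$$\mathfrak d(f,f)\le Cn^4(n\delta+e^{-cn})^{1/3}+o_\delta(1).$$

This proves (7).

**Step 4: the spectrum.** All variances of unit combinations of $\tilde S$ or $\tilde\Psi$ are bounded uniformly in $n$, because only finitely many values of $\eta$ occur. By (7) and Cauchy–Schwarz, we may therefore replace $\mathfrak m$ by $\mathfrak m^+$ in every block of $\tilde J$ except the irregular–irregular block. The error is $o(1)$ in operator norm.

Under $\mathfrak m^+$, every block involving the marker group is zero, since marker functions are determined by $Y^+$. The core–irregular blocks are $o_\delta(1)$, by (6) and the bound on irregular scores along regular transitions. The core–core block tends to $J_0$ by (6). Finally, $\tilde\Psi=\tilde S$ on the irregular group, so the irregular–irregular block $\Sigma$ of $\tilde J$ is symmetric with spectrum in $[0,1]$. Thus

$$\big\|\tilde J-\operatorname{diag}(J_0,\,0,\,\Sigma)\big\|\to0.$$

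Take a small circle about $\lambda_0$ that lies in $\{\operatorname{Re}z>1\}$ and avoids the spectrum of $J_0$. On this circle the resolvent of $\operatorname{diag}(J_0,0,\Sigma)$ is bounded uniformly in $n$ and $\delta$, because $\Sigma$ is symmetric. For large $n$ and small $\delta$, no matrix on the segment joining $\operatorname{diag}(J_0,0,\Sigma)$ to $\tilde J$ has an eigenvalue on the circle. Hence $\tilde J$ has an eigenvalue inside it.

By the continuity of $J$, an eigenvalue with real part greater than one persists on an open set of parameters. This proves (b).

Under the span condition, we can move the state parameters one at a time, within this open set, until their densities are linearly independent. We can also make $\Gamma$ nonsingular. Lemma A.1 then gives $m<1$, which persists in a neighbourhood by continuity. ∎

#### Proof of Theorem 4.5

Let $R_T^S$ be (2) with $S$ in place of $\Psi$. Let $W_T(\vartheta',\vartheta)$ be block diagonal, with blocks $T^{-1}\sum_t\hat u_{k,t}s_{k,t}s_{k,t}^\top$ for the states and with the transition block of $\mathbf I$. The transition coordinates of $R_T^S(M_T(\vartheta),\vartheta)$ vanish. The corrected map is therefore

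$$N_T(\vartheta)=M_T(\vartheta)+\big(W_T^{-1}R_T^S\big)\big(M_T(\vartheta),\vartheta\big).$$

The argument for Proposition 4.1, now using third moments of $G$, shows that $N_T$ converges in $C^1$. At $(\vartheta^*,\vartheta^*)$, the limits of $W_T$ and $R_T^S$ are $\mathbf I$ and $0$. The limiting Jacobian is thus

$$J+\mathbf I^{-1}\{\mathfrak m(S,S)-\mathbf IJ\}=\mathbf I^{-1}\mathfrak m(S,S),$$

whose spectral radius is $m<1$. Local convergence follows as before.

We have $M_T(\vartheta^*)-\vartheta^*=O_P(T^{-1/2})$. Expanding $R_T^S$ in its first argument cancels this term and gives

$$N_T(\vartheta^*)-\vartheta^*=\mathbf I^{-1}R_T^S(\vartheta^*,\vartheta^*)+o_P(T^{-1/2}).$$

By Fisher's identity, $R_T^S(\vartheta^*,\vartheta^*)=T^{-1}\nabla\ell_T(\vartheta^*)$. Expanding the equation $N_T(\hat\vartheta_T)=\hat\vartheta_T$ completes the proof. ∎

#### Proof of Corollary 5.1

Both families have a location parameter, so the span condition holds. Let $z$ be the standardized observation, let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $L(z)=\log c(\Phi(z_1),\dots,\Phi(z_d)\mid\theta)$.

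(i) Assumption 2 holds by Appendix A.1. The components of $\psi$ span the functions $z_j$, $z_j^2-1$ and $\partial_\theta L$. The location and scale scores are proportional to $z_j-\partial_jL$ and $z_j^2-1-z_j\partial_jL$. If $\psi$ is efficient, it follows that

$$\partial_jL=P_j+\beta_j\,\partial_\theta L,\qquad z_j\partial_jL=Q_j+\beta_j'\,\partial_\theta L,$$

where $P_j$ and $Q_j$ are polynomials of degree at most two.

Suppose some $\beta_j\ne0$. Then $(\beta_jz_j-\beta_j')\,\partial_\theta L=Q_j-z_jP_j$. By continuity, the right side vanishes on the hyperplane $\beta_jz_j=\beta_j'$, so $\partial_\theta L$ is a polynomial of degree at most two. Whether or not some $\beta_j\neq0$, we conclude that $L$ is a polynomial of degree at most three. Since $\exp(L-|z|^2/2)$ is integrable, the cubic part vanishes and the copula is Gaussian. Hence $\psi$ is inefficient at every non-Gaussian member of the family.

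(ii) The components of $\psi$ and $s$ span the same space as

$$z_1,\quad z_2,\quad\varphi(z_1)\,\partial_u\log c,\quad\varphi(z_2)\,\partial_v\log c,\quad\partial_\theta\log c.$$

All translates of $h(\cdot\,;\eta)$ lie in $\mathcal M(\eta)$, because $c$ is bounded above and below. Suppose a linear combination, with coefficients $\alpha_1,\alpha_2,\beta_1,\beta_2,\beta$, has mean zero under every translation $(a_1,a_2)$. The last three functions are bounded, so $\alpha_1=\alpha_2=0$.

Let $a_2\to-\infty$ and use $\log c(u,0)=\log\{\theta/(1-e^{-\theta})\}-\theta u$. For a standard normal $Z$ and every $a_1$, this gives

$$-\theta\beta_1\,\mathbb E\varphi(Z+a_1)+\beta\,\{\text{const}-\mathbb E\Phi(Z+a_1)\}=0.$$

Letting $a_1\to\pm\infty$ shows that $\beta=0$, and then $\beta_1=0$. By symmetry $\beta_2=0$.

This proves Assumption 2. It also shows that the five functions are linearly independent, so $s$ is not in the span of $\psi$ and $\psi$ is inefficient. ∎

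#### Proof of Theorem 5.2

Within a state, let $z=y_1-\mu$, $u=\Phi(z)$, $v=1-e^{-y_2}$, $x=\theta(v-u)$ and $\omega=\tanh(x/2)$. The Frank density is $c=\theta(1-e^{-\theta})/D^2$, where

$$D=e^{x/2}(1-e^{-\theta v})+e^{-x/2}(1-e^{-\theta(1-v)}).$$

This formula and the symmetry of $c$ give

$$|\partial_u\log c|\le\theta,\qquad|\partial_v\log c|\le\theta,\qquad|\theta\,\partial_\theta\log c|\le4+|x|,\qquad D\ge e^{|x|/2}(1-e^{-|x|}).$$

For fixed $(u,x)$, as $\theta\to\infty$,

$$\frac c\theta\to\frac1{4\cosh^2(x/2)},\qquad\frac{\partial_u\log c}\theta\to\omega,\qquad\frac{\partial_v\log c}\theta\to-\omega,\qquad\theta\,\partial_\theta\log c\to1-x\omega.$$

By Scheffé's lemma, $(u,x)$ converges in total variation to an independent uniform and logistic pair. In the limit, $\omega$ is uniform on $(-1,1)$. The bound on $D$ gives uniformly exponential tails for $x$. Together with the other bounds, this justifies passing to the limit in every expectation below.

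Put $a(u)=\varphi(\Phi^{-1}(u))$ and $b(v)=-(1-v)\log(1-v)$, so that $a'(u)=-z$ and $b'(v)=1-y_2$. At $\lambda=1$,

$$s_\mu=z-a(u)\,\partial_u\log c,\qquad s_\lambda=1-y_2+b(v)\,\partial_v\log c,\qquad\psi=(z,\,1-y_2,\,s_\theta).$$

The matrix $H$ has rows $(1,0,0)$, $(0,1,0)$ and $(\mathcal I_{\theta\mu},\mathcal I_{\theta\lambda},\mathcal I_{\theta\theta})$. Hence

$$s^\top H^{-1}\psi=zs_\mu+(1-y_2)s_\lambda+\frac{s_\theta\{s_\theta-\mathcal I_{\theta\mu}z-\mathcal I_{\theta\lambda}(1-y_2)\}}{\mathcal I_{\theta\theta}}.$$

The quantity $\theta^2\mathcal I_{\theta\theta}$ has a positive limit. Also $\mathcal I_{\theta\mu}\to0$ and $\mathcal I_{\theta\lambda}\to0$, because $(1-x\omega)\omega$ is odd in $x$. The last term in the display is therefore $o(\theta)$ in $L^1$. The sum of the first two terms, divided by $\theta$, tends to $(aa'-bb')(u)\,\omega$.

Since the rows of $\Gamma$ are equal, the states are conditionally independent given the observations. Let $w_k$ be the posterior probability of state $k$. The diagonal block of $J$ for state $k$ then has trace $\mathbb E_{\eta_k}[(1-w_k)\,s^\top H^{-1}\psi]$. The transition block has trace in $[0,2]$.

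At a given observation, the value of $x$ under state 2 exceeds its value under state 1 by $\sigma+o(1)$, where $\sigma=\Delta a(u)$. Define

$$R(\omega)=\{\cosh(\sigma/2)+\omega\sinh(\sigma/2)\}^2.$$

In the coordinates of states 1 and 2 respectively,

$$1-w_1\to\frac{p_2}{p_1R(\omega)+p_2},\qquad1-w_2\to\frac{p_1}{p_2R(-\omega)+p_1}.$$

Replacing $\omega$ by $-\omega$ in the second contribution and adding the two, we obtain

$$\frac{\operatorname{tr}J}\theta\to c_0=\int_0^1(aa'-bb')(u)\,\mathcal J(\Delta a(u))\,du,$$

where

$$\mathcal J(\sigma)=(p_2-p_1)\,\mathbb E\left[\frac{\omega}{p_1p_2\{R(\omega)+1/R(\omega)\}+p_1^2+p_2^2}\right].$$

For $\sigma>0$ and $0<\omega<1$, we have $R(\omega)>R(-\omega)$ and $R(\omega)R(-\omega)>1$. The denominator is thus larger at $\omega$ than at $-\omega$, and $\mathcal J(\sigma)<0$. Since $\mathcal J$ is analytic and $\mathcal J(0)=0$, its derivative is negative on some interval $(0,\sigma_0]$. Take any $\Delta\in(0,\sigma_0]$.

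The term containing $aa'$ integrates to zero, because $a(0)=a(1)=0$. Integrating the other term by parts and using $a(1-u)=a(u)$ gives

$$c_0=\frac\Delta2\int_0^{1/2}\{b(u)^2-b(1-u)^2\}\,a'(u)\,\mathcal J'(\Delta a(u))\,du.$$

On $(0,1/2)$ we have $a'>0$. We also have $b(1-u)>b(u)>0$ there, since $b(1-u)-b(u)$ is strictly concave and vanishes at both endpoints. Hence $c_0>0$.

The matrix $J$ has size $8$, so for large $\theta$ it has an eigenvalue with real part greater than $c_0\theta/9$. This persists under small changes of the parameters. The two densities are distinct and therefore linearly independent. Perturbing $\Gamma$ to a nonsingular matrix and applying Lemma A.1 gives the required open set with $m<1$. ∎
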